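# The continuum limit of adaptive Kuramoto networks from a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkas, Kuehn and Xu proved that the measure-valued continuum equation of an adaptive Kuramoto network is globally well posed, and that the finite networks converge to it uniformly. We derive both theorems from one contraction inequality. Once the weights are eliminated, the Picard map for the phases contracts the whole space of circle-valued paths, on the whole time axis. The proof needs no local theory, continuation argument or Gronwall lemma.

## 1. The theorem

Let $X$ be a compact subset of a Euclidean space, with a Borel probability measure $\mu$. Let $\mathcal M$ be the space of finite signed Borel measures on $X$, with the total variation norm $\|\cdot\|$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with geodesic distance $d$; the period plays no role. Fix $\varepsilon,T>0$ and shift the initial time to $0$.

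The network of $N$ oscillators is
$$
\dot\phi_i=\omega_i^N(\phi_i,t)+\frac1N\sum_{j=1}^N W_{ij}\,D(\phi_i,\phi_j),\qquad
\dot W_{ij}=-\varepsilon\big(W_{ij}+H(\phi_i,\phi_j)\big). \tag{1}
$$
Its continuum counterpart is
$$
\phi_t(x)=\phi_0(x)+\int_0^t\Big[\omega(x,\phi_s(x),s)+\int_X D(\phi_s(x),\phi_s(y))\,\eta_s^x(dy)\Big]ds, \tag{2}
$$
$$
\eta_t^x=\eta_0^x-\varepsilon\int_0^t\Big[\eta_s^x+H(\phi_s(x),\phi_s(\cdot))\,\mu\Big]ds. \tag{3}
$$
Equation (2) holds in $\mathbb T$, and (3) is tested against functions in $C(X)$. Let $I$ be $[0,T]$ or $[0,\infty)$. A *solution* on $I$ is a continuous map $(\phi,\eta):I\times X\to\mathbb T\times\mathcal M$ satisfying (2)–(3) everywhere.

We number the hypotheses as in [1].

- **(A1), (A2)** $D,H:\mathbb T^2\to\mathbb R$ are Lipschitz.
- **(A3)** $\omega(x,\theta,t)$ is continuous, and Lipschitz in $\theta$ uniformly in $(x,t)$.
- **(A4)** $\phi_0:X\to\mathbb T$ and $\eta_0:X\to\mathcal M$ are continuous.
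- **(A5)** $\eta_0^x=W(x,\cdot)\mu$ with $W\ge\|H\|_\infty(e^{\varepsilon T}-1)$.
- **(A6)** $\eta_0^x=W(x,\cdot)\mu$ with $W\in C(X^2)$.
- **(A7)** For each $N$, $X$ is partitioned into Borel cells $X_1^N,\dots,X_N^N$ of measure $1/N$, and $\max_i\operatorname{diam}X_i^N\to0$.

The data of (1) are also those of [1]. Thus $\omega_i^N(\theta,t)$ and $\phi_i(0)$ are the $\mu$-averages of $\omega(\cdot,\theta,t)$ and $\phi_0$ over $X_i^N$. The weight $W_{ij}(0)$ is either the average of $W$ over $X_i^N\times X_j^N$ or its value at any point of that set.

Averaging phases needs a convention, which [1] leaves implicit. For large $N$, uniform continuity puts each $\phi_0(X_i^N)$ in an arc shorter than $\pi$, and we average in that arc. For the finitely many other $N$, any choice will do.

For $x\in X_i^N$ put
$$
\phi_t^N(x)=\phi_i(t),\qquad \omega^N(x,\theta,t)=\omega_i^N(\theta,t),\qquad \eta_t^{N,x}=\sum_j W_{ij}(t)\,\mu|_{X_j^N}.
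$$
The error in the data is
$$
\Delta_N=\max\Big\{\sup_x d(\phi_0(x),\phi_0^N(x)),\ \sup_{X\times\mathbb T\times[0,T]}|\omega-\omega^N|,\ \sup_x\|\eta_0^x-\eta_0^{N,x}\|\Big\}.
$$

Fix $K\ge1$ bounding $|D|$, $|H|$, every $\|\eta_0^x\|$, and the Lipschitz constants in (A1)–(A3), with the maximum metric on $\mathbb T^2$. Under (A6), take also $K\ge\max|W|$.

**Theorem.** *Assume (A1)–(A4).*

**(A)** *The system (2)–(3) has exactly one solution on $[0,\infty)$, and exactly one on each $[0,T]$. If (A5) holds, then $\eta_t^x\ge0$ for all $x\in X$ and $t\in[0,T]$.*

**(B)** *If (A6) and (A7) hold, then*
$$
\sup_{t\le T}\Big(\sup_x d(\phi_t(x),\phi_t^N(x))+\sup_x\|\eta_t^x-\eta_t^{N,x}\|\Big)\le 5Ke^{8K^2T}\Delta_N\xrightarrow[N\to\infty]{}0 .
$$

This contains both main theorems of [1]. There, (A3) also requires Lipschitz continuity in $x$, and the convergence theorem also assumes (A5). The arXiv statement of that theorem omits (A3) from its list of hypotheses, but its proof uses it.

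## 2. Earlier proofs and what is new

As a function of the pair $(\phi,\eta)$, the interaction $\int D\,d\eta$ is only locally Lipschitz. The earlier proofs I know therefore construct local solutions, bound the weights, and continue the solutions in time. They then make a second estimate to prove convergence.

- **Gkogkas, Kuehn and Xu [1, §§2–5]** develop a calculus for measure-valued functions and find an invariant set on which the Picard map contracts for a short time. They extend the solution by Zorn's lemma and an a priori bound. Gronwall estimates then give uniqueness and dependence on the data.
- **Throm [3]** treats much more general adaptation rules, for bounded kernels on the unit interval. He uses a short-time contraction, bounds on the iterates, and continuation. A separate estimate gives convergence in $L^2$.
- **Kuehn, Murphy and Sulzbach [4, §2]** give the simplest earlier proof I know of uniform convergence. It combines local Lipschitz estimates, Picard–Lindelöf in $L^\infty\times L^\infty$, an a priori bound, continuation, and a Gronwall stability estimate. It yields an explicit error bound, uniform for fast adaptation. It is written for $X=[0,1]$, bounded kernels, $C^1$ couplings and $\omega=\omega(x)$, so it does not include the measure-valued statement (A).

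**What is new** is the reduction of the whole theorem to one global contraction, inequality (6) below. Three observations make this possible.

1. If the weights are eliminated first, they are bounded for *every* trial phase path, whether or not it is a solution. No localisation is needed.
2. If the phases stay on the circle, any two paths are at finite distance. One application of Banach's theorem then gives global existence and uniqueness among all solutions.
3. The adaptive part of the weights is the same functional of the phases for the finite network and for the limit. It cancels when the two Picard maps are compared, so convergence follows from (6) and the triangle inequality.

The individual tools are known. Variation of constants for the weights is used in [1, 4] to estimate solutions already constructed. The resulting equation for the phases alone is noted in [3, §1.1] and used for mean-field limits in [2] and [5, §5.3]. The exponentially weighted metric is Bielecki's [6], and the step-function embedding follows Medvedev [7]. Inequality (8) is the standard perturbation bound for fixed points.

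Besides elementary analysis and measure theory, the proof uses only Banach's theorem: a strict contraction of a nonempty complete metric space has exactly one fixed point.

## 3. Proof

### The contraction

Call $u:I\times X\to\mathbb T$ a *path* if it is continuous in $t$ and Borel in $x$. Define
$$
k[u]_t(x,y)=-\int_0^t\varepsilon e^{-\varepsilon(t-s)}H(u_s(x),u_s(y))\,ds,\qquad
\eta[u]_t^x=e^{-\varepsilon t}\eta_0^x+k[u]_t(x,\cdot)\,\mu. \tag{4}
$$
Let $Fu$ be the right side of (2), with $u_s$ and $\eta[u]_s$ in place of $\phi_s$ and $\eta_s$. It is well defined because, for fixed $x$, the bracket in (2) is continuous in $s$ by dominated convergence. Put $\lambda=8K^2$ and
$$
\rho(u,v)=\sup_{t\in I,\ x\in X}e^{-\lambda t}\,d(u_t(x),v_t(x))\le\pi .
$$

Let $u,v$ be paths and $r=\rho(u,v)$. The kernel $\varepsilon e^{-\varepsilon(t-s)}$ has mass $1-e^{-\varepsilon t}\le1$ on $[0,t]$, and on that interval $u$ and $v$ are within $e^{\lambda t}r$ of each other. Hence
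$$
|k[u]_t|\le(1-e^{-\varepsilon t})\|H\|_\infty,\qquad |k[u]_t-k[v]_t|\le Ke^{\lambda t}r. \tag{5}
$$
In particular, $\|\eta[u]_s^x\|\le2K$ and $\|\eta[u]_s^x-\eta[v]_s^x\|\le Ke^{\lambda s}r$.

In the bracket defining $Fu$, replace $u$ by $v$ first in $\omega$, then in $D$, and then in the measure. The bracket changes by at most
$$
(K+K\cdot2K+K\cdot K)\,e^{\lambda s}r\le\tfrac12\lambda e^{\lambda s}r .
$$
The integral of this over $[0,t]$ is at most $\frac12e^{\lambda t}r$. Since the projection $\mathbb R\to\mathbb T$ is $1$-Lipschitz,
$$
\boxed{\ \rho(Fu,Fv)\le\tfrac12\,\rho(u,v).\ } \tag{6}
$$
This argument used no continuity of the data in $x$.

### Proof of (A)

Let $u$ be continuous. Since $X$ is compact, a continuous function of $(t,x,y)$ is a continuous $C(X)$-valued function of $(t,x)$. Applied to $k[u]$, this shows that $\eta[u]$ is continuous in total variation. Applied to $D(u_t(x),u_t(y))$, it shows that the bracket defining $Fu$ is jointly continuous, because the pairing $C(X)\times\mathcal M\to\mathbb R$ is continuous. So $F$ maps $C(I\times X,\mathbb T)$ into itself.

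This space is complete under $\rho$: a Cauchy sequence converges pointwise, hence in $\rho$, hence uniformly on bounded time intervals. By (6), $F$ has exactly one continuous fixed point.

Now let $(\phi,\eta)$ be any continuous pair. Fix $x\in X$ and $f\in C(X)$, and set
$$
m(t)=\int f\,d\eta_t^x,\qquad h(t)=\int f(y)H(\phi_t(x),\phi_t(y))\,\mu(dy).
$$
Tested against $f$, equation (3) says that $m'=-\varepsilon(m+h)$, with initial value $\int f\,d\eta_0^x$. By variation of constants and Fubini's theorem, the unique solution of this scalar problem is $m(t)=\int f\,d\eta[\phi]_t^x$. Continuous functions determine measures, so (3) is equivalent to $\eta=\eta[\phi]$. Equation (2) then reads $\phi=F\phi$. This proves existence and uniqueness, for either choice of $I$.

Under (A5), formulas (4) and (5) show that for $t\le T$ the density of $\eta_t^x$ is at least
$$
\|H\|_\infty\big(e^{-\varepsilon t}(e^{\varepsilon T}-1)-(1-e^{-\varepsilon t})\big)=\|H\|_\infty\big(e^{\varepsilon(T-t)}-1\big)\ge0.\qquad\blacksquare
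$$

### Proof of (B)

The network (1) has a unique global solution: apply (A) to $\{1,\dots,N\}$ with the uniform measure and $\eta^i(\{j\})=W_{ij}/N$.

Take $I=[0,T]$. Let $F_N$ be the map $F$ built on $X$ from the data $(\phi_0^N,\omega^N,\eta_0^N)$. These data obey the same bounds by $K$, so $F_N$ satisfies (6). Solving the second equation of (1) gives
$$
\eta_t^{N,x}=e^{-\varepsilon t}\eta_0^{N,x}+k[\phi^N]_t(x,\cdot)\,\mu. \tag{7}
$$
Since each cell has measure $1/N$, the first equation of (1) then says that $\phi^N=F_N\phi^N$. Therefore
$$
\rho(\phi,\phi^N)=\rho(F\phi,F_N\phi^N)\le\rho(F\phi,F_N\phi)+\tfrac12\rho(\phi,\phi^N),
$$
that is,
$$
\rho(\phi,\phi^N)\le2\rho(F\phi,F_N\phi). \tag{8}
$$

In $F\phi-F_N\phi$ the terms containing $k[\phi]$ cancel. What remains at $(t,x)$ is
$$
\phi_0(x)-\phi_0^N(x)+\int_0^t\Big[(\omega-\omega^N)(x,\phi_s(x),s)+e^{-\varepsilon s}\!\int_X D(\phi_s(x),\phi_s(y))\,(\eta_0^x-\eta_0^{N,x})(dy)\Big]ds. \tag{9}
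$$
Its distance from $0$ in $\mathbb T$ is at most $(1+t+Kt)\Delta_N\le e^{\lambda t}\Delta_N$. So (8) gives $\rho(\phi,\phi^N)\le2\Delta_N$. Together with (4), (5) and (7), this yields
$$
d(\phi_t(x),\phi_t^N(x))\le2e^{\lambda t}\Delta_N,\qquad
\|\eta_t^x-\eta_t^{N,x}\|\le\Delta_N+2Ke^{\lambda t}\Delta_N .
$$
Adding these gives the stated bound.

Finally, $\phi_0$, $W$ and $\omega|_{X\times\mathbb T\times[0,T]}$ are uniformly continuous. By (A7), their cell averages and cell samples converge to them uniformly. Also, $\|\eta_0^x-\eta_0^{N,x}\|$ is at most the uniform error in $W$. Hence $\Delta_N\to0$. $\blacksquare$

## 4. A by-product: sparse initial graphs

The proof of the theorem is complete. In [1, §7] the authors ask whether analogous results hold in the weak topology, since sparse graph limits need not be continuous in total variation. In (9), the initial graph is tested only against a fixed compact family of continuous functions, so the same proof applies. Weak approximation of such graphs was developed for mean-field limits in [8, 2].

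Call a family of measures *weakly continuous* if its integral against each $f\in C(X)$ is continuous in the parameters.

**Proposition.** *Assume (A1)–(A3). Let $\phi_0$ be continuous, and let $\eta_0$ be weakly continuous with $\sup_x\|\eta_0^x\|\le K$. Then (2)–(3) has exactly one global solution with $\phi$ continuous and $\eta$ weakly continuous.*

*Assume also (A7). Choose points $x_i\in X_i^N$ and take $W_{ij}(0)=N\eta_0^{x_i}(X_j^N)$, with the other data of (1) as before. Then, for each $f\in C(X)$,*
$$
\phi^N\to\phi\quad\text{and}\quad\int f\,d\eta_t^{N,x}\to\int f\,d\eta_t^x\qquad\text{uniformly on }[0,T]\times X .
$$

*Proof.* For continuous $u$, the family $\eta[u]$ is now bounded and weakly continuous. The inequality
$$
\Big|\int f\,d\nu-\int f'\,d\nu'\Big|\le\Big|\int f\,d(\nu-\nu')\Big|+\|f-f'\|_\infty\|\nu'\|
$$
shows that $Fu$ is still continuous. The rest of the existence and uniqueness proof is unchanged.

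For $x\in X_i^N$ we have $\|\eta_0^{N,x}\|=\sum_j|\eta_0^{x_i}(X_j^N)|\le K$, so (7)–(9) remain valid. Also $\int f\,d\eta_0^{N,x}=\int f^N d\eta_0^{x_i}$, where $f^N$ is the step function of cell averages of $f$. Since $f^N\to f$ uniformly and $x\mapsto\int f\,d\eta_0^x$ is uniformly continuous,
$$
p_N(f):=\sup_x\Big|\int f\,d(\eta_0^x-\eta_0^{N,x})\Big|\to0\qquad\text{for each }f\in C(X).
$$
The functions $p_N$ are $2K$-Lipschitz, so they tend to $0$ uniformly on compact subsets of $C(X)$. The functions $D(\phi_s(x),\phi_s(\cdot))$ form such a subset, being a continuous image of $[0,T]\times X$.

Hence (9) tends to $0$ uniformly, and (8) gives $\rho(\phi,\phi^N)\to0$. By (4), (5) and (7),
$$
\Big|\int f\,d(\eta_t^x-\eta_t^{N,x})\Big|\le p_N(f)+Ke^{\lambda T}\|f\|_\infty\,\rho(\phi,\phi^N)\to0.\qquad\blacksquare
$$

For example, let $X$ be a circle and $\eta_0^x=\delta_{x+a}+\delta_{x-a}$. This family is not continuous in total variation. The proposition applies to it, and each row of the initial weight matrix has at most two nonzero entries.
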